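\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Informational Autocrats, Simple Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Gitmez and Molavi show that an autocrat who persuades a heterogeneous public manipulates information less when opinions are more dispersed. This paper gives a short, self-contained proof of their theorem that uses no derivatives and no concave closure. The autocrat's payoff is proportional to an average of the density of citizens' belief thresholds, and the theorem follows from comparing the density with that average. One argument covers interior and corner solutions, and the density need not be continuous or bounded. The companion theorem for divided societies follows by relabeling the states.
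\end{abstract}

\section{Introduction}

Many present-day autocrats stay in power by persuading the public that they govern well \citep{GT}. How far they can slant the news depends on the audience. \citet{GM} make this dependence precise. They summarize a society by its \emph{virtual density}, which describes how much evidence its citizens demand before supporting the regime. Their main theorem says that when a single-peaked virtual density becomes more dispersed, the autocrat reports good news falsely less often. A companion theorem treats single-dipped densities.

The original proof first locates the optimum in each society and then compares the two locations. It forms the concave closure of the autocrat's value function and describes a point of tangency as the root of an auxiliary function. The sign of that function must then be determined over the whole unit interval. This takes the derivative of the density, a continuity argument, and a lemma on boundary behavior, which is proved by evaluating an integral over citizens' priors. Jensen's inequality orders the two roots, and three cases for the autocrat's prior turn that order into an order on strategies. The single-dipped theorem is proved separately, with a second auxiliary function.

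This paper shows that the optimum need not be located at all. Splitting low posteriors and pooling high ones reduces the autocrat's problem to the choice of a \emph{target} belief $t$ at or beyond the mode. His payoff is proportional to the average height of the density on $[0,t]$. Take whichever target is optimal in the more dispersed society, and look only to its right, where the density is falling. There the density must lie below that average, or the autocrat would have gone further. An increasing convex transformation keeps below-average values below average. So in the less dispersed society he does not go further either, which is the theorem.

Of the steps listed above, this argument retains only Jensen's inequality. It also never uses the fact that a density is nonnegative. We can therefore apply it to the negative of a single-dipped density and obtain the companion theorem without a second analysis.

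\paragraph*{Related Literature.} The model, the dispersion order, and both theorems are due to \citet{GM}. So is the idea of applying Jensen's inequality to the average of the virtual density, which they do at the point of tangency. Our contribution is the shorter argument around that inequality. Working with distributions of posteriors follows \citet{KG}, and the treatment of different priors follows \citet{ACa}.

The form of the optimal strategy is also known. It is the two-state case of upper censorship, which is optimal for convex-concave payoffs \citep*{ACb,KMZ}. Splitting where the payoff is convex and pooling where it is concave are standard operations; \citet*{KLZ}, for example, use them to improve monotone signals. We include the few lines needed here so that no result from this literature has to be assumed. The rule that an average rises when above-average terms are added is textbook price theory.

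\citet{CS} develop a general theory of comparative statics in persuasion, based on an order they call coarse convexity, and count the result of Gitmez and Molavi among the earlier special cases. Their theory applies far beyond two states. To reach the present theorem through it, one needs their comparison theorem, and one must also verify that the dispersion order implies their order, which is a condition on all chords of the value function. We use only the average over a single interval. \citet*{GMS} study diversity together with repression.\footnote{We know that working paper only through its abstract and its description in \citet{CS}, and we make no comparison with its proofs.}

\section{Setup}\label{sec:setup}

\subsection{The Model}

We recall the model of \citet{GM}. The state $\theta$ is good ($\theta=1$) or bad ($\theta=0$), and the autocrat assigns probability $p_s\in(0,1)$ to the good state. There is a unit mass of citizens, whose priors $p$ and costs $c$ are distributed on $(0,1)^2$. A citizen earns $\theta-c$ if she supports the autocrat and zero otherwise, so she supports him when her posterior is at least $c$.

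A \emph{strategy} specifies a distribution of public messages in each state. The autocrat commits to a strategy before the state is drawn. He maximizes the expected mass of supporters, computed under his own prior.

\subsection{Belief Thresholds}

Let $\mu$ be the posterior of a representative citizen whose prior is $p_s$. A message multiplies everybody's prior odds by the same likelihood ratio. Hence a citizen of type $(p,c)$ supports the autocrat exactly when
\[
\frac{\mu}{1-\mu}\;\ge\;\frac{c}{1-c}\cdot\frac{1-p}{p}\cdot\frac{p_s}{1-p_s},
\]
that is, when $\mu$ reaches a threshold determined by her type. The \emph{virtual density} $h$ is the density of these thresholds. The autocrat's payoff is thus $\E[v(\mu)]$, where
\begin{equation}\label{eq:v}
v(\mu)=\int_0^\mu h(x)\,dx .
\end{equation}
Every strategy satisfies $\E[\mu]=p_s$, by the law of iterated expectations. We identify strategies that induce the same distribution of $\mu$.

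The problem of maximizing $\E[v(\mu)]$ makes sense for any integrable $h:(0,1)\to\R$. Section~\ref{sec:mono} allows any such function, whether or not it is a probability density.

\section{Manipulation in Monolithic Societies}\label{sec:mono}

\subsection{Single-Peaked Densities and Targets}

\begin{definition}\label{def:peak}
The function $h$ is \emph{single-peaked}, with mode $\tilde\mu\in[0,1]$, if it is strictly increasing on $(0,\tilde\mu)$ and strictly decreasing on $(\tilde\mu,1)$.
\end{definition}

Gitmez and Molavi require $h'>0$ on the first interval and $h'<0$ on the second, so Definition~\ref{def:peak} includes all of their single-peaked densities.

Write a strategy with a good and a bad message as $(\sigma^0,\sigma^1)$, where $\sigma^\theta$ is the probability of the good message in state $\theta$. For $t\in[p_s,1]$, the strategy with \emph{target} $t$ is
\begin{equation}\label{eq:target}
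\sigma^0=\frac{p_s}{1-p_s}\cdot\frac{1-t}{t},\qquad \sigma^1=1 .
\end{equation}
It induces $\mu=t$ with probability $p_s/t$ and $\mu=0$ otherwise. The target $p_s$ reveals nothing, and the target $1$ reveals the state. The payoff from target $t$ is $(p_s/t)\,v(t)=p_s\,\bar h(t)$, where
\[
\bar h(t)=\frac1t\int_0^t h(x)\,dx .
\]
The autocrat therefore ranks targets by the average $\bar h(t)$.

\begin{proposition}\label{prop:target}
If $h$ is single-peaked with mode $\tilde\mu$, then an optimal strategy exists, and every optimal strategy has the form \eqref{eq:target} with $t\ge\tilde\mu$.
\end{proposition}

\subsection{Measures of Manipulation and Dispersion}

By Proposition~\ref{prop:target}, an optimal strategy is described by the probability $\sigma^0$ of false good news. The next two definitions are those of Gitmez and Molavi, who take $\alpha$ to be a map from $\R^+$ to $\R^+$.

\begin{definition}
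Let $h_1$ and $h_2$ be single-peaked. The autocrat \emph{manipulates information less} under $h_1$ than under $h_2$ if $\sigma_1^0\le\sigma_2^0$ whenever $(\sigma_k^0,1)$ is optimal under $h_k$ for $k=1,2$.
\end{definition}

\begin{definition}\label{def:disp}
Let $h_1$ and $h_2$ be single-peaked. Then $h_1$ is \emph{more dispersed} than $h_2$ if $h_2=\alpha\circ h_1$, where $\alpha$ is strictly increasing and convex on an interval containing the values of $h_1$.
\end{definition}

\subsection{The Effect of Dispersion on Manipulation}

We can now state the main theorem of \citet{GM}, without its smoothness and boundedness assumptions.

\begin{theorem}\label{thm:peak}
Suppose that $h_1$ and $h_2$ are single-peaked and that $h_1$ is more dispersed than $h_2$. Then, for every prior $p_s\in(0,1)$, the autocrat manipulates information less under $h_1$ than under $h_2$.
\end{theorem}

Taking $h_1=h_2$ shows in passing that the optimal strategy is unique.

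For intuition, view the height of $h_1$ at a uniformly drawn point of $[0,t]$ as a lottery. Raising the target slightly mixes this lottery with a nearly sure outcome, the height of $h_1$ just beyond $t$. The first autocrat evaluates such lotteries by their mean. The second evaluates them with the convex utility function $\alpha$. A sure outcome that fails to attract a risk-neutral agent also fails to attract a risk-loving one, as in the comparison of certainty equivalents in \citet{Pratt}.

\begin{example}
Let $p_s=1/2$, $h_1(x)=6x(1-x)$, and $\alpha(y)=\frac56y^2$, so that $h_2(x)=30x^2(1-x)^2$. The average $\bar h_1(t)=3t-2t^2$ is largest at $t=3/4$, where it equals $9/8$. Beyond that point $h_1<9/8$, and so $h_2<\alpha(9/8)=135/128$. This is below $\bar h_2(3/4)=153/128$, so no target above $3/4$ can be optimal under $h_2$.
\end{example}

\section{Divided Societies}\label{sec:div}

We now return to probability densities and consider the opposite shape.

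\begin{definition}
A virtual density $h$ is \emph{single-dipped} if $-h$ is single-peaked. For single-dipped densities, $h_1$ is \emph{more dispersed} than $h_2$ if $h_1=\alpha\circ h_2$ for some strictly increasing and convex $\alpha:\R^+\to\R^+$.
\end{definition}

The transformation runs in the other direction here, because magnifying the high values of a single-dipped density moves mass toward the extremes. Manipulation also takes a different form. The autocrat withholds good news, and he manipulates less when $\sigma^1$ is higher. The next result is Theorem~2 of \citet{GM}, together with their description of the optimal strategy.

\begin{theorem}\label{thm:dip}
Suppose that $h_1$ and $h_2$ are single-dipped. Under each $h_k$ an optimal strategy exists, and every optimal strategy has the form $(0,\sigma_k^1)$. If $h_1$ is more dispersed than $h_2$, then $\sigma_1^1\ge\sigma_2^1$.
\end{theorem}

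Gitmez and Molavi observe that the optimal strategies in the two kinds of society mirror each other. Appendix~\ref{app:div} shows that the reflection also carries one dispersion order into the other, so Theorem~\ref{thm:dip} is an instance of the results of Section~\ref{sec:mono}.

\section{Conclusion}

The effect of diversity on manipulation rests on two facts. The autocrat maximizes an average of the virtual density, and an increasing convex transformation keeps below-average values below average. Since the proof only compares one target with higher ones, it does not matter whether the optimum is interior or whether the density is smooth. In particular, the results cover densities with jumps and unbounded densities such as the U-shaped Beta family. The shape restriction is used to obtain the form of the optimal strategy and to ensure that the density falls beyond the target. We make no claim about densities with several interior peaks.

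\appendix
\bigskip
\noindent{\LARGE\bfseries Appendices}

\section{Proofs for Section \ref{sec:mono}}

\begin{proof}[Proof of Proposition \ref{prop:target}]
By \eqref{eq:v}, $v$ is strictly convex on $[0,\tilde\mu]$ and strictly concave on $[\tilde\mu,1]$. Take the distribution of $\mu$ under any strategy and modify it twice, preserving its mean $p_s>0$. First, split each posterior in $(0,\tilde\mu)$ between $0$ and $\tilde\mu$. Second, pool all positive posteriors, which now lie in $[\tilde\mu,1]$, at their conditional mean $t$. By strict convexity in the first step and strict concavity in the second, each step strictly raises $\E[v(\mu)]$ unless it leaves the distribution unchanged.

The final distribution is concentrated on $\{0,t\}$ and has mean $p_s$. It is therefore induced by \eqref{eq:target}, with $t\in[\max\{p_s,\tilde\mu\},1]$. So every strategy either has a target in this compact interval or is strictly worse than one that does. The continuous function $\bar h$ attains its maximum on the interval, so an optimum exists.
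\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peak}]
Let $t$ be an optimal target under $h_1$, and put $b_k=\bar h_k(t)$ for $k=1,2$. For any higher target $u\in(t,1]$,
\begin{equation}\label{eq:gain}
\bar h_k(u)-\bar h_k(t)=\frac1u\int_t^u\bigl(h_k(x)-b_k\bigr)\,dx .
\end{equation}
By Proposition~\ref{prop:target}, $h_1$ is strictly decreasing on $(t,1)$. If $h_1(u)\ge b_1$ for some $u\in(t,1)$, then $h_1>b_1$ on $(t,u)$, and by \eqref{eq:gain} the target $u$ would beat $t$ under $h_1$. Hence $h_1<b_1$ on $(t,1)$. It follows that, for all $x\in(t,1)$,
\[
h_2(x)=\alpha\bigl(h_1(x)\bigr)<\alpha(b_1)\le\frac1t\int_0^t\alpha\bigl(h_1(y)\bigr)\,dy=b_2 ,
\]
where the weak inequality is Jensen's. By \eqref{eq:gain}, every target above $t$ is strictly worse than $t$ under $h_2$. So every optimal target under $h_2$ is at most $t$. Since $\sigma^0$ in \eqref{eq:target} decreases with the target, $\sigma_1^0\le\sigma_2^0$.
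\end{proof}

\section{Proof for Section \ref{sec:div}}\label{app:div}

\begin{proof}[Proof of Theorem \ref{thm:dip}]
Exchange the names of the two states, and of the two messages. The prior becomes $1-p_s$, the posterior becomes $1-\mu$, and the strategy $(\sigma^0,\sigma^1)$ becomes $(1-\sigma^1,1-\sigma^0)$. The function $g_k(x)=-h_k(1-x)$ is single-peaked, and
\[
\int_0^\mu h_k(x)\,dx=1+\int_0^{1-\mu}g_k(x)\,dx .
\]
Up to an additive constant, the relabeled problem is thus the problem of Section~\ref{sec:mono} for $g_k$. Proposition~\ref{prop:target} gives existence and $1-\sigma_k^0=1$.

Now let $h_1=\alpha\circ h_2$. A strictly increasing convex function on $\R^+$ is continuous, so $\alpha^{-1}$ is defined on an interval, where it is strictly increasing and concave. Therefore $\beta(y)=-\alpha^{-1}(-y)$ is strictly increasing and convex, and $g_2=\beta\circ g_1$. Theorem~\ref{thm:peak} gives $1-\sigma_1^1\le1-\sigma_2^1$.
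\end{proof}

\end{document}
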